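\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem*{problem}{Problem}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem*{thmAp}{Theorem A$'$}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\inj}{\mathbf{inj}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Com}{Com}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\mes}{mes}
\DeclareMathOperator{\diam}{diam}
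\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Optimal bounds for exponential equations]{Optimal bounds for exponential equations in acylindrically hyperbolic groups and mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in every minimal solution of an exponential equation over an acylindrically hyperbolic group, the exponents of the loxodromic elements are at most a constant times the total length of the coefficients. The constant does not depend on the number of variables. This removes the quadratic term from a theorem of Bier and Bogopolski and is optimal. For mapping class groups we bound all exponents, including those of reducible elements, and we compute the solution set. As a consequence, the knapsack problem is NP-complete for mapping class groups of complexity at least two and for braid groups on at least four strands.
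\end{abstract}

\maketitle

\section{Introduction}

Myasnikov, Nikolaev and Ushakov~\cite{MNU} carried the knapsack problem over from the integers to arbitrary groups. They solved it for hyperbolic groups by bounding the size of a smallest solution, and Bier and Bogopolski~\cite{BB} obtained a bound of this kind for acylindrically hyperbolic groups. We find the optimal form of the latter bound. For mapping class groups we also estimate the variables about which it says nothing.

\begin{definition}
Let $G$ be a group generated by a set $X$. We study \emph{exponential equations}
\begin{equation}\label{eq}
E:\qquad a_1g_1^{x_1}a_2g_2^{x_2}\dots a_ng_n^{x_n}=1
\end{equation}
with $a_i,g_i\in G$ and integer unknowns $x_i$. We call the $g_i$ the \emph{bases} of $E$, and we write $\Sol(E)\subseteq\Z^n$ for the set of solutions. The \emph{size} of $E$ is
$$
S=\sum_{i=1}^n|a_i|_X+\sum_{i=1}^n|g_i|_X.
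$$
For $k,k'\in\Z^n$ we write $k'\preceq k$ if each $k_i'$ lies between $0$ and $k_i$, ends included. A solution is \emph{minimal} if it is minimal in $\Sol(E)$ for this order.
\end{definition}

Suppose that $G$ is acylindrically hyperbolic with respect to $X$. By \cite[Theorem~A$'$]{BB}, every solvable equation \eqref{eq} has a solution $k$ such that
\begin{equation}\label{old}
|k_j|\le M(n^2+S)\qquad\text{whenever $g_j$ is loxodromic,}
\end{equation}
where $M$ depends only on $(G,X)$. Since $n$ can be comparable with $S$, this bound is quadratic in the size of the equation. Our first result is Theorem~A in Section~5. Its short form is as follows.

\begin{thmAp}
Let $G$ be acylindrically hyperbolic with respect to $X$. There is a constant $M$ such that every minimal solution $k$ of every equation \eqref{eq} over $G$ satisfies
$$
|k_j|\le MS\qquad\text{whenever $g_j$ is loxodromic.}
$$
\end{thmAp}

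\begin{remark}
The equations $g^{-Q}g^x=1$, with $g$ loxodromic, show that this is optimal up to the value of $M$ in every such group. Each solution lies above a minimal one. Hence the bound also applies to solutions in $\N^n$, where $\N=\{0,1,2,\dots\}$, which are the ones required in the knapsack problem.
\end{remark}

Theorem~B, also in Section~5, describes all solutions by data of linear size. Bier and Bogopolski~\cite{BB2} proved, without size estimates, that the loxodromic part of $\Sol(E)$ is a finite union of cosets. For hyperbolic groups, Lohrey~\cite{Loh} represented $\Sol(E)\cap\N^n$ as a semilinear set using integers bounded by a polynomial in $S$. Theorem~B makes this polynomial linear. (The introduction of \cite{BB2} credits \cite{Loh} with a linear estimate for hyperbolic groups. The bound stated in the arXiv version of \cite{Loh} is polynomial.)

Exponents of elliptic bases admit no bound in general \cite[Remark~1.3]{BB}. This matters for mapping class groups. Let $\Sigma$ be a connected oriented surface of genus $\mathsf g$ with $\mathsf p$ punctures, and suppose that its \emph{complexity} $\xi=3\mathsf g-3+\mathsf p$ is at least $2$. Reducible elements of $\Mod(\Sigma)$ are elliptic in every acylindrical action on a hyperbolic space. Thus \eqref{old} gives no information even when all bases are Dehn twists. The next theorem has no restriction on the bases.

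\begin{thmC}
Let $G$ be a subgroup of $\Mod(\Sigma)$ generated by a finite set $X$. There is a constant $M$ such that the following hold for equations $E$ of the form \eqref{eq} over $G$.
\begin{enumerate}
\item[{\rm(1)}] $\Sol(E)$ is a finite union of cosets of subgroups of $\Z^n$, and these cosets can be computed from $E$.
\item[{\rm(2)}] If $E$ has a solution in $\Z^n$ (respectively, in $\N^n$), then it has one there with
$$
|k_j|\le\Bigl(1+\sum_{i=1}^n|a_i|_X\Bigr)\Bigl(2+\max_i|g_i|_X\Bigr)^{Mn}\qquad\text{for all }j=1,\dots,n.
$$
\item[{\rm(3)}] Solvability of $E$ in $\Z^n$ and solvability of $E$ in $\N^n$ belong to {\rm NP}, the coefficients being given as words in $X$.
\end{enumerate}
\end{thmC}

Mapping class groups of surfaces with boundary, and in particular braid groups, embed in groups $\Mod(\Sigma)$ \cite[Theorem~3.18]{FM}, so Theorem~C covers them. Recall that the \emph{knapsack problem} asks whether a given equation $g_1^{x_1}\dots g_n^{x_n}=g$ has a solution in $\N^n$.

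\begin{corD}
The knapsack problem is {\rm NP}-complete for $\Mod(\Sigma)$ when $\xi\ge2$, and for the braid group on $m\ge4$ strands.
\end{corD}

To our knowledge, even decidability was not known for these groups. The closest result is that of Lohrey and Zetzsche~\cite{LZ}, who proved semilinearity, an exponential bound and membership in NP for right-angled Artin groups. In contrast, the subgroup membership problem is undecidable in these mapping class groups~\cite{Kaz}, and the submonoid membership problem is undecidable in these braid groups~\cite{GN}.

\begin{remark}
If $\Mod(\Sigma)$ contains $F_2\times F_2$, for instance if $\mathsf g\ge2$, then the estimate of Theorem~C for $G=\Mod(\Sigma)$ is optimal up to the value of $M$.

\emph{Example.} Let $F_2=F(a,b)$ and $Q,T\ge1$. Put $g_i=(a^{-1},a^Q)$ for odd $i$ and $g_i=(a^Q,a^{-1})$ for even $i$, but replace $a^Q$ by $1$ in $g_n$. Put $a_i=(b,1)$ for even $i$, $a_i=(1,b)$ for odd $i>1$, and $a_1=(a_2\dots a_n)^{-1}(a^T,1)$. The elements $b^{-m}ab^m$ form a free basis of the subgroup they generate. Therefore \eqref{eq} is equivalent to the system $x_1=T$, $x_{i+1}=Qx_i$, and its only solution has $k_n=TQ^{n-1}$.
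\end{remark}

All three theorems are proved by one method. We project the polygon defined by a solution to the axis of each of its sides. This gives closed walks on the real line, and we pair the upward and downward passages of each walk through each level. The error made on one side of the polygon does not depend on $n$, which is why the term $n^2$ disappears.

Several ingredients come from earlier work. Shortening a solution along two parallel sides is the basic step of \cite{MNU,BB}, and non-crossing partitions are used in \cite{BB2}. The axioms of Section~3 are modelled on the projection axioms of Bestvina, Bromberg and Fujiwara~\cite{BBF}. For mapping class groups, axiom (A5) is a quantitative relative of the generalized Behrstock inequality of Runnels \cite[Lemma~3.6]{Run}. The final passage to integer programming follows~\cite{LZ}.

We do not know the answer to the following question.

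\begin{problem}
Is the knapsack problem decidable in $\mathrm{Out}(F_m)$ for $m\ge3$?
\end{problem}

\section{Definitions and preliminary statements}

\subsection{General notation}
Graphs are connected and have edges of length one, and actions are isometric. We write $|g|$ for $|g|_X$. The group $G$ acts on the left on its Cayley graph $\Gamma(G,X)$, where $d(x,y)=|x^{-1}y|$.

The \emph{stable norm} of an isometry $g$ is $\|g\|=\lim_{m\to\infty}d(x,g^mx)/m$. It satisfies $|k|\,\|g\|\le d(x,g^kx)$ for all $x$ and $k$. The isometry $g$ is \emph{loxodromic} if $\|g\|>0$, and \emph{elliptic} if its orbits are bounded.

For $g\in G$ of infinite order, $\Com(g)$ is the set of elements having a nonzero power conjugate to a nonzero power of $g$. For a finite set $P\subset\Z^n$, the sets of linear combinations of its elements with coefficients in $\N$ and in $\Z$ are denoted by $\N P$ and $\Z P$. A maximum over the empty set is $0$.

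\subsection{Hyperbolic spaces}
Let $\mathfrak X$ be a geodesic $\delta$-hyperbolic space, $\delta\ge1$. In Sections~2 and~3, $O(1)$ denotes a quantity bounded in terms of $\delta$ alone.

A \emph{line} is a map $\gamma:\R\to\mathfrak X$ which changes distances by at most $20\delta$. Any two distinct points of $\partial\mathfrak X$ are joined by a line \cite[Remark~2.16]{KB}. By stability of quasi-geodesics \cite[Chapitre~3]{CDP}, a geodesic with ends on a line stays $O(1)$-close to it, and two lines with the same ends are at Hausdorff distance $O(1)$.

A map from an interval to $\R$ which changes distances by $O(1)$ is $O(1)$-close to an isometry. This has the following consequence for lines $\gamma,\gamma'$ and an interval $J\subseteq\R$.

\begin{itemize}
\item[$(*)$] If $\gamma(J)$ lies in the $O(1)$-neighborhood of $\gamma'$, then there is an isometry $\iota$ of $\R$ with $d(\gamma(t),\gamma'(\iota t))=O(1)$ for all $t\in J$.
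\end{itemize}

For each $x\in\mathfrak X$ choose $\varphi(x)=\varphi_\gamma(x)\in\R$ with $d(x,\gamma(\varphi(x)))\le d(x,\gamma)+1$. The next lemma lists standard properties of nearest point projections. They follow from the case of trees by tree approximation; see \cite[Chapitres~8 and~10]{CDP}.

\begin{lemma}\label{proj}
There is $c=c(\delta)\ge1$ such that, for all $x,y\in\mathfrak X$, all geodesics $[x,y]$ and all $t\in\R$:
\begin{enumerate}
\item[{\rm(1)}] $d(x,\gamma(t))$ differs from $d(x,\gamma)+|t-\varphi(x)|$ by at most $c$;
\item[{\rm(2)}] $|\varphi(x)-\varphi(y)|\le d(x,y)+c$ and $|\varphi(\gamma(t))-t|\le c$;
\item[{\rm(3)}] if $|\varphi(x)-\varphi(y)|>c$ and $t$ lies between $\varphi(x)$ and $\varphi(y)$, then $d(\gamma(t),[x,y])\le c$;
\item[{\rm(4)}] $\varphi([x,y])$ lies in the $c$-neighborhood of the segment with ends $\varphi(x)$ and $\varphi(y)$.
\end{enumerate}
\end{lemma}

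\begin{lemma}\label{transl}
After increasing $c=c(\delta)$, the following holds. Let $\gamma$ be a line joining the fixed points of a loxodromic isometry $h$. Then there is $\sigma=\pm\|h\|$ such that, for all $k\in\Z$, $t\in\R$ and $x\in\mathfrak X$,
$$
d(h^k\gamma(t),\gamma(t+k\sigma))\le c\qquad\text{and}\qquad|\varphi(h^kx)-\varphi(x)-k\sigma|\le c.
$$
\end{lemma}

\begin{proof}
The lines $h^k\gamma$ and $\gamma$ have the same ends in the same order. By $(*)$ there is $s_k$ with $d(h^k\gamma(t),\gamma(t+s_k))=O(1)$ for all $t$. Then $s_{k+l}=s_k+s_l+O(1)$, so $s_k=k\sigma+O(1)$, where $\sigma=\lim s_k/k$. This gives the first inequality and $|\sigma|=\|h\|$.

It follows that $d(h^kx,\gamma(t+k\sigma))=d(x,\gamma(t))+O(1)$ for all $t$. In particular, $d(h^kx,\gamma)=d(x,\gamma)+O(1)$. Now take $t=\varphi(x)$ and apply Lemma~\ref{proj}(1) to $h^kx$.
\end{proof}

\subsection{Elliptic and loxodromic elements}
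An action of $G$ on $\mathfrak X$ is \emph{acylindrical} if for each $\varepsilon>0$ there are positive integers $R,N$ such that, for any two points at distance at least $R$, at most $N$ elements of $G$ move both points by at most $\varepsilon$. The group $G$ is \emph{acylindrically hyperbolic with respect to $X$} if $\Gamma(G,X)$ is hyperbolic, has more than two boundary points, and the action on it is acylindrical. We shall not use the condition on the boundary.

We need three facts about an acylindrical action on a hyperbolic space.
\begin{enumerate}
\item[(E1)] Each element is elliptic or loxodromic, and the infimum $\inj$ of the stable norms of loxodromic elements is positive \cite[Lemma~2.2]{Bow}.
\item[(E2)] A loxodromic element $g$ lies in a unique maximal virtually cyclic subgroup $E_G(g)$. This subgroup contains the centralizers of all nonzero powers of $g$ \cite[Lemma~6.5 and Corollary~6.6]{DOG}.
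\item[(E3)] The groups $E_G(g)$ have cyclic subgroups of uniformly bounded index \cite[Lemma~6.8]{Osin}. Hence there is an integer $L\ge1$ such that each $E_G(g)$ contains an element $z$ with $h^L\in\langle z\rangle$ for all $h\in E_G(g)$.
\end{enumerate}

The next lemma is inequality (7.6) of \cite{BB}. We include a short proof.

\begin{lemma}\label{ell}
Suppose that $\Gamma(G,X)$ is $\delta$-hyperbolic and the action on it is acylindrical. There is $K\ge1$ such that $|g^k|\le K|g|$ for all elliptic $g$ and all $k\in\Z$.
\end{lemma}

\begin{proof}
Let $g\ne1$. By \cite[Corollary~6.7]{Osin} there is a vertex $o$ with $d(o,g^ko)\le4\delta+1$ for all $k$. Thus $|g^k|\le2d(1,o)+4\delta+1$. Take $R,N$ for $\varepsilon=8\delta+1$. We are done if $d(1,o)\le N|g|+R+8\delta+3$.

Otherwise let $w\in[o,1]$ satisfy $d(o,w)=R+6\delta+2$. For $0\le i\le N$, the point $w$ is farther than $2\delta$ from $[o,g^io]$ and from $[1,g^i]$. So it is within $2\delta$ of a point $w'\in g^i[o,1]$. Comparing distances from $g^io$ gives $d(w',g^iw)\le6\delta+1$, whence $d(w,g^iw)\le8\delta+1$. By acylindricity, two of $1,g,\dots,g^N$ coincide. Then $|g^k|\le N|g|$ for all $k$.
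\end{proof}

\section{Systems of axes}

\begin{definition}\label{axes}
Let $G$ act on a graph with vertex set $V$. Consider the following data:
\begin{itemize}
\item a conjugation invariant set $\cR\subseteq G$, partitioned into nonempty subsets called \emph{axes};
\item a function $\sigma:\cR\to\R$ such that $\tau=|\sigma|$ is conjugation invariant;
\item for each axis $A$, an element $z_A\in A$ and a function $\phi_A:V\to\R$.
\end{itemize}
Put
$$
\tau(A)=\inf_{h\in A}\tau(h),\qquad \ell(A)=\min_{h\in A,\ x\in V}d(x,hx).
$$
These data form a \emph{system of axes} if there are integers $C,L\ge1$ such that the following hold for all axes $A\ne B$, all $x,y\in V$ and all $k\in\Z$.
\begin{enumerate}
\item[(A1)] $|\phi_A(x)-\phi_A(y)|\le C\,d(x,y)$.
\item[(A2)] If $h\in A$, then $\tau(h)\ge1/C$ and $|\phi_A(h^kx)-\phi_A(x)-k\sigma(h)|\le C$.
\item[(A3)] If $h\in A$, then $h^L=z_A^{m(h)}$ for some integer $m(h)$.
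\item[(A4)] If $h\in B$, then $|\phi_A(h^kx)-\phi_A(x)|\le C\bigl(\tau(A)+d(x,hx)\bigr)$.
\item[(A5)] Either $z_A$ and $z_B$ commute, or there are intervals $I_{AB},I_{BA}\subset\R$, of lengths at most $C(\tau(A)+\ell(B))$ and $C(\tau(B)+\ell(A))$ respectively, such that every $v\in V$ satisfies $\phi_A(v)\in I_{AB}$ or $\phi_B(v)\in I_{BA}$.
\end{enumerate}
\end{definition}

Let $h\in A$. Letting $k\to\infty$ in (A2), and using (A1) and (A3), we get
\begin{equation}\label{conseq}
\tau(h)\le C\,d(x,hx),\qquad L\sigma(h)=m(h)\sigma(z_A),\qquad 1\le|m(h)|\le LC\tau(h).
\end{equation}

Now let $G$ act acylindrically on a hyperbolic graph, and let $\cR$ be the set of loxodromic elements. Put two elements $g,h\in\cR$ in the same axis if $g^s=h^t$ for some nonzero $s,t$. All elements of an axis $A$ have the same pair of fixed points on the boundary. Join these points by a line $\gamma_A$ and put $\phi_A=\varphi_{\gamma_A}$. Define $\sigma$ by Lemma~\ref{transl}, so that $\tau(h)=\|h\|$. By (E2) we have $A\subseteq E_G(g)$ for $g\in A$, and we take $z_A$ from (E3).

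\begin{proposition}\label{hypaxes}
These data form a system of axes. The second alternative of {\rm(A5)} holds for every pair of distinct axes.
\end{proposition}

\begin{proof}
Axioms (A1)--(A3) follow from Lemma~\ref{proj}(2), Lemma~\ref{transl}, (E1) and (E3). The other two rest on the following claim. It is a form of Bogopolski's periodicity theorem~\cite{Bog}, and we prove it by the usual commutator argument (compare~\cite{BF}).

\smallskip
{\bf Claim.} There is $C_1$ such that $\diam\phi_A(\gamma_B)\le C_1(\tau(A)+\tau(B))$ for all $A\ne B$.
\smallskip

Take $g\in A$ and $h\in B$. Let $J$ be a segment of length greater than $c$ with ends in $\phi_A(\gamma_B)$. By Lemma~\ref{proj}(3), $\gamma_A(J)$ lies in the $O(1)$-neighborhood of $\gamma_B$. By $(*)$ and Lemma~\ref{transl}, there is $\sigma'=\pm\|h\|$ such that
$$
d(h\gamma_A(t),\gamma_A(t+\sigma'))=O(1)\qquad\text{whenever }t,\,t+\sigma'\in J.
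$$
Also $d(g^i\gamma_A(t),\gamma_A(t+i\sigma(g)))\le c$ for all $i$ and $t$. Hence there is $\varepsilon=\varepsilon(\delta)$, independent of $i\ge0$, such that $f_i=h^{-1}g^{-i}hg^i$ moves $\gamma_A(t)$ by at most $\varepsilon$ whenever $t\in J$ is at distance at least $i\|g\|+\|h\|$ from the ends of $J$.

Take $R,N$ for this $\varepsilon$. If $J$ has length at least $2(N\|g\|+\|h\|)+R+20\delta$, then $f_i=f_j$ for some $0\le i<j\le N$. So $h$ commutes with $g^{j-i}$, and (E2) gives $A=B$. Thus $J$ is shorter than this. Taking the infimum over $g,h$ and using (E1), we obtain the claim.

\smallskip
We check (A4). Fix an integer $k_0>2c/\inj$. For $h\in B$ we have $|\phi_B(h^{k_0}x)-\phi_B(x)|>c$. By Lemma~\ref{proj}(3),
$$
d(x,\gamma_B)\le d(x,h^{k_0}x)+c\le k_0\,d(x,hx)+c.
$$
The same bound holds for $d(h^kx,\gamma_B)$, because $d(h^kx,h^{k+1}x)=d(x,hx)$. Now (A4) follows from the claim and Lemma~\ref{proj}(2), since $d(x,hx)\ge\max\{1,\tau(B)\}$.

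We check (A5). Let $I_{AB}$ be the closed $(4c+1)$-neighborhood of the convex hull of $\phi_A(\gamma_B)$, and define $I_{BA}$ symmetrically. Their lengths are as required, by the claim and the inequalities $\tau(A)\le\ell(A)$, $\tau(B)\le\ell(B)$.

Let $v$ be a vertex, say with $d(v,\gamma_B)\le d(v,\gamma_A)$. Put $p=\gamma_A(\phi_A(v))$ and $q=\gamma_B(\phi_B(v))$. If $|\phi_A(v)-\phi_A(q)|\le c$, then $\phi_A(v)\in I_{AB}$. Otherwise $[v,q]$ passes within $c$ of $p$, so
$$
d(v,p)+d(p,q)\le d(v,q)+2c\le d(v,p)+2c+1.
$$
Thus $d(p,q)\le2c+1$. Lemma~\ref{proj}(2) gives $|\phi_A(v)-\phi_A(q)|\le4c+1$, and again $\phi_A(v)\in I_{AB}$.
\end{proof}

\section{Two auxiliary propositions}

In this section we fix a system of axes for the action of $G$ on $\Gamma(G,X)$. The graph need not be hyperbolic. After adding constants, we assume that $\phi_A(1)=0$ for all $A$. Let $E$ be an equation \eqref{eq} with all bases in $\cR$. Put $s_i=|a_i|+|g_i|$. Since $g_i\ne1$, we have $|a_i|+1\le s_i$ and $n\le S$.

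\subsection{The polygon of a solution}
Given a solution $k$, define $v_0=1$ and
$$
u_i=v_{i-1}a_i,\qquad h_i=u_ig_iu_i^{-1},\qquad v_i=u_ig_i^{k_i}=h_i^{k_i}u_i\qquad(1\le i\le n).
$$
Then $v_n=1$. For $t\in\Z^n$, induction on $i$ gives
\begin{equation}\label{shift}
a_1g_1^{k_1+t_1}\dots a_ig_i^{k_i+t_i}=h_1^{t_1}\dots h_i^{t_i}v_i.
\end{equation}
In particular, $k+t$ is a solution if and only if $h_1^{t_1}\dots h_n^{t_n}=1$.

Let $A_i$ be the axis containing $h_i$. Write $\sigma_i=\sigma(h_i)$, $\tau_i=\tau(h_i)=\tau(g_i)$ and $m_i=m(h_i)$. Since $d(u_i,h_iu_i)=|g_i|$, we have $\ell(A_i)\le|g_i|$ and $\tau_i\le C|g_i|$.

For an axis $A$ put $\Delta_i^A=\phi_A(v_i)-\phi_A(v_{i-1})$. By (A1), (A2) and (A4),
\begin{equation}\label{incr}
\begin{aligned}
|\Delta_i^A-k_i\sigma_i|&\le Cs_i&&\text{if }A_i=A,\\
|\Delta_i^A|&\le C(s_i+\tau(A))&&\text{if }A_i\ne A.
\end{aligned}
\end{equation}

\subsection{Minimal solutions}
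The following proof uses a zero-sum argument which is classical for linear Diophantine equations.

\begin{proposition}\label{minimal}
Put $\tau_j^*=\max\{\tau(g_i)\mid i\ne j,\ g_i\in\Com(g_j)\}$. If $k$ is a minimal solution, then
$$
|k_j|\le Cn+(L+1)C\,\frac{S}{\tau(g_j)}+L^2C\tau_j^*\qquad(1\le j\le n).
$$
\end{proposition}

\begin{proof}
Assume that $k_j\ne0$ and put $A=A_j$. Let $I$ be the set of those $i$ for which $A_i=A$ and $k_i\sigma_i$ has the sign opposite to that of $k_j\sigma_j$. For $i\in I$ we have $g_i\in\Com(g_j)$ by (A3), so $\tau_i\le\tau_j^*$. Since $\sum_i\Delta_i^A=0$ and $\tau(A)\le\tau_j$, summing \eqref{incr} gives
\begin{equation}\label{balance}
|k_j|\tau_j\le\sum_{i\in I}|k_i|\tau_i+C(S+n\tau_j).
\end{equation}
Form a list in which each $i\in I$ occurs $\lfloor|k_i|/L\rfloor$ times.

\smallskip
{\it Case 1.} The list has fewer than $|m_j|$ entries. By \eqref{conseq},
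$$
\sum_{i\in I}|k_i|\tau_i\le L|m_j|\tau_j^*+L\sum_{i\in I}\tau_i\le L^2C\tau_j\tau_j^*+LCS.
$$
The assertion follows from \eqref{balance}.

\smallskip
{\it Case 2.} The list has at least $|m_j|$ entries. Consider partial sums modulo $|m_j|$. We find a nonempty sublist with at most $|m_j|$ entries on which the numbers $|m_i|$ add up to $r|m_j|$ for an integer $r$. Here $1\le r\le\max_{i\in I}|m_i|\le LC\tau_j^*$.

Let $\nu_i$ be the multiplicity of $i$ in this sublist. Put $t_j=-\sgn(k_j)Lr$, and $t_i=-\sgn(k_i)L\nu_i$ for $i\ne j$. Each $h_i^{t_i}$ is a power of $z_A$. The exponents add up to zero, since $k_im_i$ and $k_jm_j$ have opposite signs for $i\in I$. So $k+t$ is a solution different from $k$. If $|k_j|\ge Lr$, then $k+t\preceq k$, contrary to minimality. Hence $|k_j|<L^2C\tau_j^*$.
\end{proof}

\subsection{Arbitrary solutions}

\begin{definition}
A \emph{chord} is a vector $p\in\Z^n$ with exactly two nonzero coordinates. Their positions $i<j$ are the \emph{ends} of $p$. Pairs $(i,j)$ and $(i',j')$, and chords with these ends, \emph{cross} if $i<i'<j<j'$ or $i'<i<j'<j$.

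Given a solution $k$ and a chord $p$ with ends $i<j$, put $w_p=h_i^{p_i}$. A finite set $P$ of chords is \emph{admissible at $k$} if
\begin{enumerate}
\item[(a)] $h_i^{p_i}h_j^{p_j}=1$ for each $p\in P$ with ends $i<j$;
\item[(b)] $w_p$ and $w_q$ commute whenever $p,q\in P$ cross.
\end{enumerate}
\end{definition}

This definition and the next lemma do not involve the axes. They apply to any exponential equation over any group.

\begin{lemma}\label{moves}
If $P$ is admissible at a solution $k$, then every $k'\in k+\Z P$ is a solution, and $P$ is admissible at $k'$.
\end{lemma}

\begin{proof}
It suffices to treat $k'=k\pm p$, where $p\in P$ has ends $i<j$. By (a) and \eqref{shift}, $k'$ is a solution. The element $w=w_p^{\pm1}$ commutes with $h_i$ and $h_j$. By \eqref{shift}, the elements $h_l'$ associated with $k'$ are
$$
h_l'=wh_lw^{-1}\quad\text{if }i\le l\le j,\qquad\qquad h_l'=h_l\quad\text{if }l\le i\text{ or }l\ge j.
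$$

Call $q\in P$ \emph{inner} if both its ends lie in $[i,j]$, and \emph{outer} if neither end lies strictly between $i$ and $j$. All other chords cross $p$. Consider the two factors $w_q$ and $w_q^{-1}$ in relation (a) for $q$. On passing to $k'$, both are conjugated by $w$ if $q$ is inner, and both are unchanged if $q$ is outer. If $q$ crosses $p$, they commute with $w$, so both descriptions apply. Hence (a) holds at $k'$.

An inner chord never crosses an outer one. So for crossing $q,q'\in P$, the elements $w_q,w_{q'}$ are either both conjugated by $w$ or both unchanged. Hence (b) holds at $k'$.
\end{proof}

\begin{proposition}\label{structure}
For every solution $k$ there are a solution $b\preceq k$ and a set $P$ of at most $2n$ chords, admissible at $b$, such that $k\in b+\N P$ and
$$
|b_i|\le(8+L^2)C^2S,\qquad |p_i|\le L^2C^2\max_l|g_l|\qquad(1\le i\le n,\ p\in P).
$$
Each nonzero coordinate $p_i$ of a chord $p\in P$ has the sign of $k_i$.
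\end{proposition}

\begin{proof}
We consider only the axes $A_1,\dots,A_n$. For each pair $A,B$ of them such that $z_A$ and $z_B$ do not commute, fix intervals $I_{AB},I_{BA}$ as in (A5).

For a given $A$, let $U_A\subset\R$ be the union of all these $I_{AB}$ and of the closed intervals with centers $\phi_A(v_i)$ and radii $C(s_i+\tau(A))$, $1\le i\le n$. It contains $0=\phi_A(v_n)$. Since $\ell(A_i)\le s_i$, its Lebesgue measure satisfies
$$
\mes U_A\le3C(S+n\tau(A)).
$$

Let $J_i^A$ be the segment with ends $\phi_A(v_{i-1})$ and $\phi_A(v_i)$. If $J_i^A\not\subseteq U_A$, then $|\Delta_i^A|>C(s_i+\tau(A))$. By \eqref{incr},
\begin{equation}\label{sign}
J_i^A\not\subseteq U_A\quad\Longrightarrow\quad A_i=A\ \text{ and }\ \sgn\Delta_i^A=\sgn(k_i\sigma_i)\ne0.
\end{equation}
Moreover, $U_A$ covers either all of $J_i^A$ or a part of length at least $Cs_i$. So for $A=A_i$, \eqref{incr} gives
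\begin{equation}\label{measure}
|k_i|\tau_i-4C(S+n\tau_i)\le\mes(J_i^A\setminus U_A)\le|k_i|\tau_i.
\end{equation}

For $t\in\R\setminus U_A$ put
$$
H(A,t)=\{l\in\{0,\dots,n\}\mid t\text{ separates }\phi_A(v_l)\text{ from }0\}.
$$
This set contains neither $0$ nor $n$. Call a pair $(i,j)$ with $1\le i<j\le n$ an \emph{arch at $(A,t)$} if $H(A,t)$ contains $i,\dots,j-1$, but not $i-1$ and not $j$.

We have $t\in J_i^A$ if and only if exactly one of $i-1,i$ lies in $H(A,t)$. Thus $i$ is an end of exactly one arch at $(A,t)$ if $t\in J_i^A$, and of none otherwise. For an arch $(i,j)$ at $(A,t)$, the numbers $\Delta_i^A$ and $\Delta_j^A$ have opposite signs. By \eqref{sign} and \eqref{conseq},
\begin{equation}\label{opp}
A_i=A_j=A,\qquad\text{and $k_im_i$, $k_jm_j$ have opposite signs.}
\end{equation}

\smallskip
{\bf Claim.} If an arch at $(A,t)$ crosses an arch at $(B,t')$, then $A\ne B$, and $z_A$ commutes with $z_B$.
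\smallskip

By symmetry, let these arches be $(i,j)$ and $(i',j')$ with $i<i'<j<j'$. Put $H=H(A,t)$ and $H'=H(B,t')$. Then
\begin{equation}\label{four}
0\notin H\cup H',\qquad i'-1\in H\setminus H',\qquad i'\in H\cap H',\qquad j\in H'\setminus H.
\end{equation}
If $A=B$, then $H$ and $H'$ are nested or disjoint, contrary to \eqref{four}.

Suppose that $z_A$ and $z_B$ do not commute. Then $t\notin I_{AB}$, so one component of $\R\setminus\{t\}$ misses $I_{AB}$. Similarly, one component of $\R\setminus\{t'\}$ misses $I_{BA}$. By \eqref{four}, the pairs $(\phi_A(v_l),\phi_B(v_l))$ realize all four combinations of components. So for some $l$ we have $\phi_A(v_l)\notin I_{AB}$ and $\phi_B(v_l)\notin I_{BA}$. This contradicts (A5) and proves the claim.

\smallskip
Let $\mathcal E$ be the set of all pairs which are arches at some $(A,t)$. The arches belonging to one axis $A$ form a non-crossing graph on $\{i\mid A_i=A\}$. Such a graph is outerplanar, so it has at most twice as many edges as vertices. Hence $\#\mathcal E\le2n$.

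For $e=(i,j)\in\mathcal E$ define a chord $p^e$ with ends $i,j$ by
$$
p_i^e=\sgn(k_i)L|m_j|,\qquad p_j^e=\sgn(k_j)L|m_i|.
$$
By \eqref{conseq}, $|p_i^e|\le L^2C^2|g_j|$ and $|p_j^e|\le L^2C^2|g_i|$. The set $P=\{p^e\mid e\in\mathcal E\}$ is admissible at $k$. Indeed, (a) follows from (A3) and \eqref{opp}, and (b) follows from the claim because $w_{p^e}\in\langle z_{A_i}\rangle$.

Let $\lambda_e$ be the measure of the set of $t\notin U_{A_i}$ such that $e$ is an arch at $(A_i,t)$; this set is a finite union of intervals. For every $i$ we have
\begin{equation}\label{sum}
\sum_{e\ni i}\lambda_e=\mes(J_i^{A_i}\setminus U_{A_i}).
\end{equation}
By \eqref{conseq}, $|p_i^e|\tau_i=|p_j^e|\tau_j$. Denote this number by $\mu_e$ and put
$$
r_e=\lfloor\lambda_e/\mu_e\rfloor,\qquad b=k-\sum_{e\in\mathcal E}r_ep^e.
$$
By Lemma~\ref{moves}, $b$ is a solution and $P$ is admissible at $b$. For each end $i$ of $e$,
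$$
\lambda_e/\tau_i-|p_i^e|\le r_e|p_i^e|\le\lambda_e/\tau_i.
$$
Sum these inequalities over $e\ni i$ and use \eqref{measure} and \eqref{sum}. The upper bound gives $b\preceq k$. The lower bound gives
$$
|b_i|\le4C(S/\tau_i+n)+\sum_{e\ni i}|p_i^e|\le8C^2S+L^2C^2S.\qedhere
$$
\end{proof}

\section{Theorems A and B and their proofs}

\begin{thmA}
Suppose that $\Gamma(G,X)$ is hyperbolic and that $G$ acts on it acylindrically. There is a constant $M$ with the following property. Let $E$ be an equation \eqref{eq} of size $S$ with $n_0$ loxodromic bases, and let $k$ be a minimal solution of $E$. Then
\begin{equation}\label{new}
|k_j|\le M\Bigl(n_0+\frac{S}{\|g_j\|}+\max_{i\ne j,\ g_i\in\Com(g_j)}\|g_i\|\Bigr)
\end{equation}
whenever $g_j$ is loxodromic.
\end{thmA}

\begin{proof}
Substitute $x_i=k_i$ for all elliptic $g_i$. After permuting the left side cyclically and merging adjacent constants, we get an equation $E'$ of the form \eqref{eq} with $n_0$ variables and loxodromic bases. By Lemma~\ref{ell}, its size is at most $KS$. The remaining coordinates of $k$ form a minimal solution of $E'$. Apply Propositions~\ref{hypaxes} and~\ref{minimal}.
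\end{proof}

Theorem~A$'$ follows, since $n_0\le S$, $\|g_j\|\ge\inj$ and $\|g_i\|\le S$.

\begin{remark}
The estimate \eqref{new} also strengthens the full version \cite[(7.2)]{BB} of the theorem of Bier and Bogopolski. Their denominator, the length of a shortest conjugate of $g_j$, is comparable with $\|g_j\|$ by \cite[(2.1)]{BB}. The term $n^2$ there is replaced by $n_0$, and the sum over commensurable bases is replaced by a maximum.

None of the three terms in \eqref{new} can be dropped, even in the free group $F(a,b)$.
\begin{enumerate}
\item The equation $b\,(a^nb)^{-x_1}a^{x_2}ba^{x_3}\dots ba^{x_n}=1$ has the unique solution $(n-1,n,\dots,n)$. For $j=1$ the second term is at most $3$ and the third is $0$.
\item The equation $a^{-Q}a^{x_1}=1$ forces $k_1=Q$. The first term is $1$ and the third is $0$.
\item The equation $a^{-Q}(a^{2Q+1})^{x_1}(a^{2Q})^{x_2}=1$ is solvable and forces $k_1\equiv Q\pmod{2Q}$, so $|k_1|\ge Q$. For $j=1$ the first two terms are at most $3$ each.
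\end{enumerate}
\end{remark}

\begin{thmB}
Let $(G,X)$ be as in Theorem~A. There is a constant $M$ such that, for every equation \eqref{eq} and every solution $k$, there are $b\preceq k$ and a set $P$ of at most $2n$ vectors in $\Z^n$ with the following properties.
\begin{enumerate}
\item[{\rm(1)}] $k\in b+\N P$ and $b+\Z P\subseteq\Sol(E)$.
\item[{\rm(2)}] $|b_j|\le MS$ whenever $g_j$ is loxodromic.
\item[{\rm(3)}] Each $p\in P$ has exactly two nonzero coordinates. If $p_j\ne0$, then $g_j$ is loxodromic, $p_jk_j>0$, and $|p_j|\le M\max_i|g_i|$.
\end{enumerate}
If $X$ is finite, then $\Sol(E)\cap\N^n$ is a finite union of sets $b+\N P$, where $b$ and all vectors in $P$ have coordinates in $[0,M(S+1)]$.
\end{thmB}

\begin{proof}
If no base is loxodromic, take $b=k$ and $P=\varnothing$. Otherwise form $E'$ as in the proof of Theorem~A, and apply Proposition~\ref{structure} and Lemma~\ref{moves} to it. At the elliptic positions put $b_i=k_i$ and $p_i=0$. This proves (1)--(3).

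If $X$ is finite, then $G$ is hyperbolic, and its elliptic elements have uniformly bounded finite orders. Let $k\in\N^n$. For each elliptic $g_i$, of order $o_i$, reduce $b_i$ modulo $o_i$ and add to $P$ the $i$-th basis vector multiplied by $o_i$. After increasing $M$, all coordinates lie in $[0,M(S+1)]$. In particular, only finitely many pairs $(b,P)$ occur.
\end{proof}

\section{Theorem C and its proof}

In this section $G=\Mod(\Sigma)$ with $\xi\ge2$, and $X$ is a finite generating set. We fix a complete marking $\mu$ of $\Sigma$ in the sense of \cite{MM2}. The constants in $O(\cdot)$ now depend only on $\Sigma$, $X$ and $\mu$. We construct a system of axes for the action on $\Gamma(G,X)$, and then show that a fixed power of any element is a product of short commuting elements of $\cR$.

\subsection{Some definitions and statements about mapping class groups}
Curves are simple, closed, essential and non-peripheral, and are taken up to isotopy. The Dehn twist about $\alpha$ is $T_\alpha$. A \emph{domain} is the isotopy class of a connected essential subsurface which is either an annulus around a curve or has complexity at least one. We allow $\Sigma$ itself. We write $\partial Y$ for the set of boundary curves of a domain $Y$.

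Two distinct domains are \emph{disjoint} if they have disjoint representatives. In particular, a non-annular $Y$ is disjoint from the annuli around its boundary curves. For distinct domains which are not disjoint, we write $Z\sqsubset Y$ if $Z$ can be isotoped into $Y$. If neither can be isotoped into the other, they \emph{overlap}. We say that $\partial Y$ \emph{cuts} $Z$ if $Y\sqsubset Z$ or $Y,Z$ overlap.

For non-annular $Y$, let $G_Y\le G$ consist of the classes with a representative equal to the identity outside $Y$. Restriction to the interior $Y^\circ$ gives a homomorphism $G_Y\to\Mod(Y^\circ)$, $f\mapsto\bar f$. Its kernel is central and is generated by the twists $T_\alpha$, $\alpha\in\partial Y$ \cite[Section~3.6]{FM}.

Let $\cC(Y)$ be the curve graph of $Y$ and let $\pi_Y$ be the subsurface projection \cite{MM2}. Projections are equivariant under $G$. For $x\in G$ we write $\pi_Y(x)=\pi_Y(x\mu)$. This set is nonempty, and so is $\pi_Z(\partial Y)$ when $\partial Y$ cuts $Z$. As usual, $d_Y(\cdot,\cdot)$ is the diameter of the union of two projections. For a suitable constant $\theta$, the following statements hold for all $x,y\in G$.

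\begin{enumerate}
\item[(M1)] For non-annular $Y$, the graph $\cC(Y)$ is hyperbolic, $\Mod(Y^\circ)$ acts on it acylindrically, and the loxodromic elements are the pseudo-Anosov classes \cite{MM1,Bow}. In complexity one this is the classical case of the Farey graph.
\item[(M2)] Projections of markings and multicurves have diameter at most $\theta$, and $d_Y(x,y)\le\theta\,d(x,y)$ for $x\ne y$ \cite[Section~2]{MM2}.
\item[(M3)] If $Y,Z$ overlap, then $\min\{d_Y(x,\partial Z),d_Z(x,\partial Y)\}\le\theta$ \cite[Theorem~4.3]{Beh}.
\item[(M4)] If $Z\sqsubset Y$ and $d_Z(x,y)>\theta$, then each geodesic in $\cC(Y)$ from a vertex of $\pi_Y(x)$ to a vertex of $\pi_Y(y)$ passes within $\theta$ of each vertex of $\pi_Y(\partial Z)$. This is the bounded geodesic image theorem \cite[Theorem~3.1]{MM2}, combined with the coarse equality of $\pi_Z\circ\pi_Y$ and $\pi_Z$ \cite[Section~2]{BKMM}.
\item[(M5)] Put $[s]_t=s$ if $s\ge t$, and $[s]_t=0$ otherwise. For every sufficiently large $t$ there is $K_t$ such that, for all $g\in G$,
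$$
K_t^{-1}|g|-K_t\le\sum_Z[d_Z(1,g)]_t\le K_t|g|+K_t.
$$
The sum runs over all domains \cite[Theorem~6.12 and Section~7]{MM2}.
\item[(M6)] There is an integer $N_0\ge1$ such that each $g\in G$ admits a multicurve $\Lambda$, possibly empty, with the following property. The element $g^{N_0}$ is a product of powers of twists about curves of $\Lambda$ and of elements $f\in G_Y$ with $\bar f$ pseudo-Anosov, at most one for each component $Y$ of $\Sigma\setminus\Lambda$ \cite{Iv}, \cite[Chapter~13]{FM}.
\end{enumerate}

\subsection{Twisting numbers}
Let $Y$ be the annulus around a curve $\alpha$. The vertices of $\cC(Y)$ are arcs joining the two boundary circles of the compactified annular cover of $\Sigma$ associated with $\alpha$, up to homotopy fixing their ends. Their algebraic intersection number is invariant under the stabilizer of $\alpha$. By \cite[Section~2.4]{MM2}, it satisfies
$$
d(\beta,\beta')=|\beta\cdot\beta'|+O(1),\qquad \beta\cdot\beta''=\beta\cdot\beta'+\beta'\cdot\beta''+O(1).
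$$
Hence $f\mapsto\beta\cdot f\beta$ is a quasimorphism on the stabilizer of $\alpha$, and changing $\beta$ changes it by $O(1)$. Let $\tw_\alpha$ be its homogenization. Then
\begin{equation}\label{tw}
\beta\cdot f\beta=\tw_\alpha(f)+O(1)\qquad\text{for all $\beta$ and all $f$ fixing $\alpha$.}
\end{equation}
With the appropriate sign convention, $\tw_\alpha(T_\alpha)=1$.

Like every homogeneous quasimorphism, $\tw_\alpha$ is additive on commuting elements. If $f$ also fixes a curve crossing $\alpha$, then $f$ preserves the projection of that curve, so $\tw_\alpha(f)=0$. This applies to twists about other curves disjoint from $\alpha$. It also applies to $f\in G_W$ if $\alpha$ is disjoint from $W$ and $\alpha\notin\partial W$.

The next lemma is the well-known rationality of fractional Dehn twist coefficients (see \cite{HKM}), in the form we need.

\begin{lemma}\label{rational}
Put $N_1=(2|\chi(\Sigma)|)!$. If $f\in G_Y$, $\bar f$ is pseudo-Anosov and $\alpha\in\partial Y$, then $N_1\tw_\alpha(f)\in\Z$.
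\end{lemma}

\begin{proof}
Lift $f$ to the compactified annular cover associated with $\alpha$. The lift preserves both sides of the core curve. We show that $f^{N_1}$ fixes a point on each boundary circle.

Suppose that a given side of $\alpha$ faces $Y$. The region between this side and the attracting geodesic lamination of $\bar f$ is a crown \cite{CB}. Each spike contributes $\pi$ to its area, so there are at most $2|\chi(\Sigma)|$ spikes. The crown lifts homeomorphically to the annular cover. Its ideal vertices form a nonempty $f$-invariant subset of the corresponding circle, and $f^{N_1}$ fixes each of them.

Otherwise this side faces a component $W$ of $\Sigma\setminus Y$ with $\chi(W)<0$, on which $f$ is the identity. The lift of $f$ is then the identity on the component of the preimage of $W$ adjacent to the core. This component accumulates on the corresponding circle, which gives a fixed point.

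The homotopy classes of arcs joining the two fixed points form a sequence $(\beta_m)_{m\in\Z}$, ordered by winding, with $\beta_0\cdot\beta_m=m+O(1)$. The element $f^{N_1}$ shifts this sequence by an integer. That integer is $\tw_\alpha(f^{N_1})$.
\end{proof}

\subsection{A system of axes in the mapping class group}

\begin{definition}
An element $h\in G$ is \emph{basic with support $Y$} in either of the following cases:
\begin{itemize}
\item $Y$ is the annulus around $\alpha$, and $h=T_\alpha^m$ with $m\ne0$;
\item $Y$ is non-annular, $h\in G_Y$, $\bar h$ is pseudo-Anosov, and $\tw_\alpha(h)=0$ for all $\alpha\in\partial Y$.
\end{itemize}
\end{definition}

The support is determined by the Nielsen--Thurston normal form of $h$. Conjugates and nonzero powers of basic elements are basic. Basic elements with disjoint supports commute. Let $\cR$ be the set of all basic elements. We divide it into axes as follows.

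If $Y$ is the annulus around $\alpha$, the elements with support $Y$ form one axis $A$. Put $\sigma(T_\alpha^m)=m$. Fix a vertex $\beta_0$ of $\cC(Y)$ and put $\psi_A(\beta)=\beta_0\cdot\beta$.

If $Y$ is non-annular, Proposition~\ref{hypaxes} and (M1) give a system of axes for the action of $\Mod(Y^\circ)$ on $\cC(Y)$. There are finitely many topological types of $Y$, so its constants, including $c$ and $L$, can be chosen independently of $Y$. For each axis $\bar A$ of this system, the basic elements $h$ with support $Y$ and $\bar h\in\bar A$ form an axis $A$, provided there are any. Put $\sigma(h)=\sigma(\bar h)$ and $\psi_A=\phi_{\bar A}$.

In both cases choose a vertex $x_Y\in\pi_Y(x)$ for each $x\in G$, and define
$$
\phi_A(x)=\psi_A(x_Y).
$$
Then
\begin{equation}\label{lip}
|\phi_A(x)-\phi_A(y)|\le d_Y(x,y)+O(1).
\end{equation}
Together with (M2), this gives (A1). For $h\in A$ we have $h^kx_Y\in\pi_Y(h^kx)$, so (A2) follows from \eqref{tw} or from (A2) for $\bar A$. The number $\tau(h)$ is the stable norm of $h$ on $\cC(Y)$. Thus it is conjugation invariant, and
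\begin{equation}\label{grow}
d_Y(x,h^kx)\ge|k|\,\tau(h).
\end{equation}

Part (4) of the next lemma quantifies the familiar fact that an orbit has bounded projections to all domains other than the support; compare \cite[Section~2]{Man}.

\begin{lemma}\label{est}
Let $A$ be an axis with support $Y$, let $h\in A$, and let $Z\ne Y$ be a domain. Let $x,y\in G$ and $k\in\Z$.
\begin{enumerate}
\item[{\rm(1)}] If $Y$ and $Z$ are disjoint, then $d_Z(x,h^kx)=O(1)$.
\item[{\rm(2)}] If $\partial Y$ cuts $Z$ and $d_Y(x,y)>2\theta$, then $d_Z(x,\partial Y)\le d_Z(x,y)+\theta$.
\item[{\rm(3)}] If $Z\sqsubset Y$, there is a segment $I=I(A,Z)$ of length $O(1)$ such that $d_Z(x,y)\le\theta$ whenever $\phi_A(x)$ and $\phi_A(y)$ lie in the same component of $\R\setminus I$.
\item[{\rm(4)}] In all cases, $d_Z(x,h^kx)=O(d(x,hx))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $Z$ is non-annular, then $h$ acts trivially on $\cC(Z)$. Let $Z$ be the annulus around $\alpha$. Then $\tw_\alpha(h)=0$: this holds by definition if $\alpha\in\partial Y$, and by the remarks after \eqref{tw} otherwise. Apply \eqref{tw} to $h^k$.

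(2) If $Y\sqsubset Z$, apply (M4) with the roles of $Y$ and $Z$ exchanged. Suppose that $Y,Z$ overlap. One of $d_Y(x,\partial Z)$, $d_Y(y,\partial Z)$ exceeds $\theta$. By (M3), one of $d_Z(x,\partial Y)$, $d_Z(y,\partial Y)$ is at most $\theta$, and the assertion follows.

(3) Take $\zeta\in\pi_Y(\partial Z)$, and let $I$ have center $\psi_A(\zeta)$ and radius $\theta+2c$. Suppose that $\phi_A(x)$ and $\phi_A(y)$ lie in the same component of $\R\setminus I$. By Lemma~\ref{proj}(4) and~(2), every point of $[x_Y,y_Y]$ is farther than $\theta$ from $\zeta$. Apply (M4).

(4) The disjoint case is (1). Suppose that $\partial Y$ cuts $Z$. By \eqref{grow} and (A2), there is $k_0=O(1)$ with $d_Y(x,h^{k_0}x)>2\theta$. By (2) and (M2),
$$
d_Z(x,\partial Y)\le\theta k_0\,d(x,hx)+\theta.
$$
The same bound holds for $d_Z(h^kx,\partial Y)$, and we add the two.

Finally, let $Z\sqsubset Y$. By (A2) there are integers $l_1<l_2$, with $l_2-l_1=O(1)$, such that the numbers $\phi_A(h^lx)$ lie in one component of $\R\setminus I$ for $l\le l_1$ and in the other for $l\ge l_2$. By (3) and (M2), the union of all $\pi_Z(h^lx)$ has diameter at most $2\theta+\theta(l_2-l_1)\,d(x,hx)$.
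\end{proof}

\begin{proposition}\label{modaxes}
For a suitable choice of the elements $z_A$, these data form a system of axes for the action of $G$ on $\Gamma(G,X)$.
\end{proposition}

\begin{proof}
It remains to check (A3)--(A5). Let $A\ne B$ be axes with supports $Y$ and $Z$.

(A3) If $Y$ is the annulus around $\alpha$, take $z_A=T_\alpha$. Otherwise let
$$
H=\{f\in G_Y\mid\bar f\in\langle z_{\bar A}\rangle\}.
$$
This is a central extension of a cyclic group, so it is abelian. Hence the maps $\tw_\alpha$, $\alpha\in\partial Y$, are homomorphisms on $H$. Let $H_0$ be their common kernel. It contains $h^L$ for all $h\in A$, and it contains no nontrivial product of twists about curves of $\partial Y$. So $H_0$ embeds in $\langle z_{\bar A}\rangle$ and is infinite cyclic. A generator of $H_0$ belongs to $A$, and we take it as $z_A$.

(A4) Let $h\in B$. If $Y\ne Z$, use \eqref{lip} and Lemma~\ref{est}(4), with the roles of $Y$ and $Z$ exchanged. If $Y=Z$, this domain is non-annular and $\bar A\ne\bar B$. We have $\tau(\bar A)\le\tau(A)$, and $\bar h$ moves $x_Y$ by at most $\theta\,d(x,hx)$. So (A4) follows from the same axiom on $\cC(Y)$.

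(A5) If $Y,Z$ are disjoint, then $z_A$ and $z_B$ commute. If they overlap, (M3) provides intervals of length $O(1)$. If $Y=Z$, take the intervals given by Proposition~\ref{hypaxes} for $\bar A,\bar B$. They are short enough, since $\tau(\bar A)\le\tau(A)$ and $\ell(\bar A)\le\theta\ell(A)$, and likewise for $B$.

By symmetry, it remains to treat $Z\sqsubset Y$. Let $I_{AB}=I(A,Z)$ be the segment from Lemma~\ref{est}(3). Choose $h\in A$ and $x_0\in G$ with $d(x_0,hx_0)=\ell(A)$. Suppose that $\phi_A(v)\notin I_{AB}$. By (A2), for some $k$ the numbers $\phi_A(v)$ and $\phi_A(h^kx_0)$ lie in the same component of $\R\setminus I_{AB}$. By Lemma~\ref{est}(3) and~(4),
$$
d_Z(v,x_0)\le\theta+d_Z(h^kx_0,x_0)=O(\ell(A)).
$$
So $\phi_B(v)$ lies in an interval $I_{BA}$ with center $\phi_B(x_0)$ and length $O(\ell(A))$.
\end{proof}

\subsection{Decomposition into basic elements}
Related linear estimates for reducible classes appear in Tao's work on conjugator length~\cite{Tao}.

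\begin{lemma}\label{decomp}
There are integers $N,K\ge1$ such that, for every $g\in G$, we have $g^N=f_1\dots f_r$, where $0\le r\le\xi$ and the $f_l$ are pairwise commuting basic elements with $|f_l|\le K|g|$.
\end{lemma}

\begin{proof}
Assume that $g\ne1$, and decompose $g^{N_0}$ as in (M6). For each factor $f\in G_Y$ with $\bar f$ pseudo-Anosov, the element
$$
f^{N_1}\prod_{\alpha\in\partial Y}T_\alpha^{-N_1\tw_\alpha(f)}
$$
is defined by Lemma~\ref{rational} and is basic. The element $g^{N_0N_1}$ is the product of these elements and of powers of twists about curves of $\Lambda$. Thus it is a product of basic elements with distinct, pairwise disjoint supports, and there are at most $\xi$ of them. Raise this product to a power $N_2$, to be chosen below. We get $g^N=f_1\dots f_r$ with $N=N_0N_1N_2$.

Let $f$ be one of the $f_l$, and let $Y$ be its support. Suppose that $Z=Y$ or $Z\sqsubset Y$. Then $Z$ is distinct and disjoint from the supports of the other factors. Applying Lemma~\ref{est}(1) to these factors in turn, we get
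\begin{equation}\label{close}
d_Z(f,g^N)=O(1),
\end{equation}
with a constant independent of $N_2$. By \eqref{grow} and (A2), $d_Y(1,f)\ge N_2/C$. So we can fix $N_2$, independently of $g$, such that $d_Y(1,g^N)>2\theta$.

We claim that every domain $Z$ satisfies
\begin{equation}\label{all}
d_Z(1,f)\le d_Z(1,g^N)+d_{f^{-1}Z}(1,g^N)+O(1).
\end{equation}
If $Z=Y$ or $Z\sqsubset Y$, this follows from \eqref{close}. If $Z$ is disjoint from $Y$, it follows from Lemma~\ref{est}(1). In the remaining case $\partial Y$ cuts $Z$. Since $f$ fixes $Y$, the multicurve $\partial Y$ also cuts $f^{-1}Z$, and
$$
d_Z(1,f)\le d_Z(1,\partial Y)+d_Z(f,\partial Y)=d_Z(1,\partial Y)+d_{f^{-1}Z}(1,\partial Y).
$$
Lemma~\ref{est}(2), with $x=1$ and $y=g^N$, now gives \eqref{all}.

Fix $t$ which is large enough for (M5) and exceeds the additive constant in \eqref{all}. Suppose that $d_Z(1,f)\ge3t$. Then the larger of the two distances on the right of \eqref{all} is at least $t$, and hence at least $d_Z(1,f)/3$. Therefore
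$$
\sum_Z[d_Z(1,f)]_{3t}\le6\sum_Z[d_Z(1,g^N)]_t.
$$
By (M5), $|f|=O(|g^N|+1)=O(|g|)$.
\end{proof}

\subsection{Proofs of Theorem C and Corollary D}

\begin{proof}[Proof of Theorem C]
Rewriting the generators of a finitely generated subgroup in those of $\Mod(\Sigma)$ multiplies lengths by at most a constant. So we may assume that $G=\Mod(\Sigma)$. Take $N,K$ from Lemma~\ref{decomp}.

Suppose we are given
\begin{enumerate}
\item[(i)] a vector $\rho\in\{0,\dots,N-1\}^n$;
\item[(ii)] for each $i$, pairwise commuting elements $f_{i1},\dots,f_{ir_i}$ of length at most $K|g_i|$ with product $g_i^N$, where $0\le r_i\le\xi$.
\end{enumerate}
Consider the following equation in $n'=\sum r_i\le\xi n$ independent variables $y_{il}$:
$$
E':\qquad\prod_{i=1}^n\bigl(a_ig_i^{\rho_i}f_{i1}^{y_{i1}}\dots f_{ir_i}^{y_{ir_i}}\bigr)=1.
$$
After a cyclic permutation it has the form \eqref{eq}, and its size is at most $(N+\xi K)S$. If $n'=0$, it is an equality in $G$, and the empty vector is a solution exactly when this equality holds.

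Define $D:\Z^n\to\Z^{n'}$ by $(Dy)_{il}=y_i$. By (ii),
\begin{equation}\label{diag}
\rho+Ny\in\Sol(E)\iff Dy\in\Sol(E').
\end{equation}
Let $C,L$ be the constants of the system of axes in Proposition~\ref{modaxes}, and put $M_1=(8+L^2)C^2(N+\xi K)$. A \emph{certificate} for $E$ consists of data (i) and (ii) together with
\begin{enumerate}
\item[(iii)] a solution $b$ of $E'$ and a set $P$ of at most $2\xi n$ chords admissible at $b$, where the coordinates of $b$ are bounded in absolute value by $M_1S$, and those of the chords by $M_1\max_i|g_i|$.
\end{enumerate}

\smallskip
{\bf Claim.} $\Sol(E)$ is the union, over all certificates, of the sets
\begin{equation}\label{coset}
\{\rho+Ny\mid y\in\Z^n,\ Dy\in b+\Z P\}.
\end{equation}

Each of these sets lies in $\Sol(E)$ by Lemma~\ref{moves} and \eqref{diag}. This does not require the $f_{il}$ to be basic. Conversely, write a solution as $\rho+Ny$, and choose basic $f_{il}$ by Lemma~\ref{decomp}. Proposition~\ref{structure}, applied to the solution $Dy$ of $E'$, gives $b$ and $P$ as in (iii) with $Dy\in b+\Z P$. This proves the claim.

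\smallskip
(1) There are finitely many certificates. They can be listed, since the word problem in $G$ is solvable. Each set \eqref{coset} is empty or is a coset of a subgroup of $\Z^n$, and it can be computed by linear algebra over $\Z$.

(2) Note that $\rho+Ny\in\N^n$ if and only if $y\in\N^n$. By the claim, for some certificate the system
\begin{equation}\label{ilp}
Dy-\sum_{p\in P}t_p\,p=b\qquad(\text{together with }y\ge0\text{ in the case of }\N^n)
\end{equation}
has an integer solution. Every integer solution of it gives a solution $\rho+Ny$ of $E$ of the required kind. The number of unknowns is $q\le(2\xi+1)n$.

We use a theorem of von zur Gathen and Sieveking \cite{GS}, in the form of \cite[Theorem~17.1]{Sch}. If a system of linear inequalities with integer coefficients in $q$ unknowns has an integer solution, then it has one with coordinates at most $(q+1)\Delta$ in absolute value. Here $\Delta$ is the largest absolute value of a minor of the augmented matrix.

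Write each equality in \eqref{ilp} as two inequalities, and put $Q=\max_i|g_i|$. A determinant is bounded by the product of the $\ell^1$-norms of its columns. Hence
$$
\Delta\le(1+2\xi nM_1S)\,(2\xi+1+4M_1Q)^{q}.
$$
We obtain a solution of $E$ with $|k_j|\le N+N(q+1)\Delta$ for all $j$. Since $S\le\sum_i|a_i|+nQ$, this proves (2).

(3) In the definition of a certificate, replace $|a_i|$ and $|g_i|$ by the lengths of the input words. The claim remains valid. Guess a certificate, with the $f_{il}$ written as words and with $b$ and $P$ written in unary. Guess also a solution of \eqref{ilp} in binary. By the bound on $\Delta$, data of polynomial length suffice.

The commutation and product relations in (ii), the condition $b\in\Sol(E')$, and the admissibility of $P$ at $b$ amount to polynomially many equalities between words of polynomial length. They can be checked in polynomial time, since $G$ is automatic~\cite{Mos}. The remaining conditions are integer arithmetic.
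\end{proof}

\begin{remark}
The same proof applies to finite systems of exponential equations in which variables may repeat, with $n$ the total number of occurrences of variables. One chooses a residue modulo $N$ for each variable and a certificate for each equation, and lets $D$ copy each variable to all its occurrences.
\end{remark}

\begin{proof}[Proof of Corollary D]
Membership in NP follows from Theorem~C(3). Let $H$ be the right-angled Artin group defined by a path with four vertices. The knapsack problem for $H$ is NP-hard~\cite{LZ}, so it suffices to embed $H$ in the groups in question.

For $\xi\ge2$ the graph $\cC(\Sigma)$ is connected and has infinite diameter~\cite{MM1}. A geodesic of length three in it gives four curves whose disjointness graph is a path. By Koberda's theorem \cite[Theorem~1.1]{Kob}, sufficiently large powers of the twists about distinct curves generate the right-angled Artin group of their disjointness graph. Thus $H$ embeds in $\Mod(\Sigma)$.

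For the braid group on $m\ge4$ strands, apply this to the interior $\Sigma$ of the $m$-punctured disc, which has complexity $m-2\ge2$. Twists about disjoint curves also commute in the braid group. Hence the embedding $H\to\Mod(\Sigma)$ lifts to the braid group.
\end{proof}

\end{document}
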